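\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\trace}{Trace}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\def\cO{{\mathcal O}}
\def\cA{{\mathcal A}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cM{{\mathcal M}}
\def\cR{{\mathcal R}}
\def\cV{{\mathcal V}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}

\begin{document}
\pagestyle{plain}

\title{Chiral Hodge cohomology, K3 automorphisms and Mathieu moonshine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Song showed that finite symplectic automorphisms of a K3 surface act on the primitive part of its chiral Hodge cohomology with the traces of Mathieu moonshine. We compute the trace of every automorphism, of any order, symplectic or not. We determine which McKay--Thompson series occur and which groups of automorphisms act through $M_{24}$. We then prove that no nontrivial subgroup of $M_{24}$ acts on these spaces with the moonshine character in a way that depends holomorphically on the marked surface.
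\end{abstract}

\maketitle

\section{Introduction}

Mathieu moonshine began with a remark of Eguchi, Ooguri and Tachikawa \cite{EOT}. The multiplicities of the massive $\mathcal N=4$ characters in the elliptic genus of a K3 surface are coefficients of the mock modular form
$$\Sigma(q)=q^{-\frac18}(-2+90q+462q^2+1540q^3+\cdots),$$
and they are dimensions of representations of the Mathieu group $M_{24}$. The papers \cite{C,EH,GHV} attach to each $h\in M_{24}$ a McKay--Thompson series
$$\Sigma_h=\frac{e(h)}{24}\Sigma-\frac{f_h}{\eta^3}.$$
Here $e(h)$ counts the fixed points of $h$ on $24$ letters, and $f_h$ is a modular form of weight $2$, tabulated in \cite{CD,PZ}. By Gannon's theorem \cite{G}, for $n\geq1$ the coefficient of $q^{n-\frac18}$ in $\Sigma_h$ is the character of an $M_{24}$-module $K_n$. The module $K_1$ is the sum of two inequivalent irreducible modules of dimension $45$.

Let $X$ be a complex K3 surface, not necessarily projective, and let $\Omega^{ch}_X$ be its chiral de Rham complex \cite{MSV}. Song \cite{S} filtered $H^1(X,\Omega_X^{ch})$ so that the graded object is a unitary $\mathcal N=4$ module. Let $\cA_n(X)$ be its space of primitive vectors of weight $n\geq 1$, written $\cA^1_{n,2}(X)$ in \cite{S}, and put
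$$\cA_X(q)=\sum_{n\geq1}\cA_n(X)q^{n-\frac18},\qquad T_g=-2q^{-\frac18}+\trace_{\cA_X(q)}g .$$
The main theorem of \cite{S} says that $T_g=\Sigma_g$ when $g$ is a symplectic automorphism of finite order, placed in $M_{24}$ by Mukai's theorem \cite{M}. Wendland \cite{W} reached a similar conclusion. The paper \cite{S} ends by asking for a concrete action of $M_{24}$ on $\cA_X(q)$.

Our first result removes both hypotheses on $g$. Let $g$ be any automorphism of $X$, acting on cohomology by pull-back. It multiplies the holomorphic $2$-form by a number $\delta$ with $|\delta|=1$. Let $Z$ run over the connected components of the fixed locus, which may be singular or nonreduced. Let $\nu_Z\in\ZZ$ be the topological fixed point index of $Z$, and let $a_Z,b_Z$ be the eigenvalues of $dg$ along $Z$, so that $a_Zb_Z=\delta$. Then $e(g)=\sum\nu_Z$ is the Lefschetz number. Put
\begin{gather*}
s_d(g)=\sum_Z\nu_Z(a_Z^d+b_Z^d),\qquad [d]_\delta=1+\delta^{-1}+\cdots+\delta^{1-d},\\
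\Pi_\delta=\prod_{n\geq1}(1-q^n)(1-\delta q^n)(1-\delta^{-1}q^n).
\end{gather*}

\begin{thm}\label{thm:main}
For every automorphism $g$ of a K3 surface $X$,
\begin{multline}\label{eq:main}
q^{\frac18}\trace_{\cA_X(q)}g=(1+\delta)\Big(1-\frac1{\Pi_\delta}\Big)\\
+\frac1{\Pi_\delta}\sum_{d\geq1}\frac{[d]_\delta}{1-q^d}
\Big(s_d(g)q^d-(-1)^de(g)(1+\delta^d)q^{\frac{d(d+1)}2}\Big).
\end{multline}
If $g$ is symplectic, then $T_g=\frac{e(g)}{24}\Sigma-F_g/\eta^3$, where
\begin{equation}\label{eq:F}
F_g=2-\frac{e(g)}{12}+\sum_p\sum_{d\geq1}(2-\lambda_p^d-\lambda_p^{-d})\frac{dq^d}{1-q^d}.
\end{equation}
Here $p$ runs over the finitely many fixed points at which the eigenvalues $\lambda_p^{\pm1}$ of $dg$ are different from $1$.
\end{thm}

For symplectic $g$ of finite order, the known list of the $\lambda_p$ gives $F_g=f_g$, as in \cite{CH}, and we recover Song's theorem. In general $T_g$ need not even converge on the upper half plane. The next theorem says how far moonshine extends.

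\begin{thm}\label{thm:converse}
\begin{enumerate}[(1)]
\item Let $g$ be symplectic. Then $T_g=c\Sigma-F/\eta^3$, for a constant $c$ and a holomorphic modular form $F$ of weight $2$ on a subgroup of finite index in $SL_2(\ZZ)$, if and only if all $\lambda_p$ are roots of unity and
$$\kappa(g):=2-\frac{e(g)}{12}-\sum_p\Big(\frac1{2-\lambda_p-\lambda_p^{-1}}-\frac1{12}\Big)=0.$$
In that case $c=e(g)/24$ and $F=F_g$.
\item The series $\Sigma_h$ equals $T_g$ for some automorphism $g$ of some K3 surface if and only if $h$ is in one of the classes $1A$, $2A$, $3A$, $4B$, $5A$, $6A$, $7A$, $7B$, $8A$. Every such $g$ is symplectic.
\item Let $H\subset\Aut X$ be a subgroup. The graded $H$-module $\bigoplus_{n\geq1}\cA_n(X)$ is the pull-back of $\bigoplus_{n\geq1}K_n$ by a homomorphism $H\to M_{24}$ if and only if $H$ is finite and symplectic.
\end{enumerate}
\end{thm}

One would most like a natural action of all of $M_{24}$ on $\cA_X(q)$ with traces $\Sigma_h+2q^{-\frac18}$. We use automorphisms of infinite order to show that there is none, even if the action may depend on a marking of $H^2(X,\ZZ)$. Let $\cM$ be a connected component of the moduli space of marked K3 surfaces. We will see that $\cA_1(X)=H^1(X,S^2\Omega^1_X)$. These spaces form a holomorphic vector bundle $\cA_1$ of rank $90$ on $\cM$.

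\begin{thm}\label{thm:simple}
Every holomorphic endomorphism of $\cA_1$ is a constant scalar. Hence no nontrivial subgroup of $M_{24}$ can act on the spaces $\cA_X(q)$, holomorphically in $X\in\cM$, with the character of Mathieu moonshine.
\end{thm}

Proposition \ref{prop:other} excludes some other forms of naturality. On a single surface one can of course choose linear isomorphisms $\cA_n(X)\cong K_n$, and we do not exclude constructions that involve further choices. We also do not determine the endomorphisms of the bundles in weights $n\geq2$.

Besides \cite{S,W}, the closest earlier work is that of Creutzig and H\"ohn \cite{CH}. They decomposed the elliptic genus into symmetric powers of the tangent bundle and evaluated it on finite symplectic automorphisms. For $g=1$, formula (\ref{eq:main}) is a known expression for $\Sigma$ \cite{DMZ}, and Appell--Lerch formulas for other $\Sigma_h$ are in \cite{EH,PZ}. Taormina and Wendland proposed to obtain $M_{24}$ by moving symmetries through moduli space, and carried this out in weight one for the subgroup $2^4\rtimes A_8$ on Kummer surfaces \cite{TW}; see also \cite{GKP}. Theorem \ref{thm:simple} shows that no such action is holomorphic on all of $\cM$.

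\section{Chiral de Rham complex}

We use the following facts from \cite[Sections 2--4]{S}. The sheaf $\Omega_X^{ch}$ has global sections $Q,L,J,G,E_1,D_1,B_1,C_1$, which generate the simple $\mathcal N=4$ vertex algebra $\cV_1$ of central charge $6$. The first four generate an $\mathcal N=2$ algebra. The conformal weight is $L_{(1)}$ and the fermionic number is $J_{(0)}$. There is a canonical filtration of $\Omega_X^{ch}$, finite in each weight, whose graded sheaf is the vector bundle
$$gr(\Omega_X^{ch})=\bigotimes_{n\geq1}\big(S_{q^n}T\otimes S_{q^n}T^*\otimes\wedge_{y^{-1}q^n}T\otimes\wedge_{yq^{n-1}}T^*\big).$$
Its fibre $\mathbf W$ is a unitary $\cV_1$-module with an action of $GL_2(\CC)$. The long exact sequences of the filtration form an exact couple of $\cV_1$-modules. Write $\mathcal H^i$ for the graded object of $H^i(X,\Omega^{ch}_X)$. Then
\begin{equation}\label{eq:H02}
\mathcal H^0\cong\mathcal H^2\cong\cV_1 .
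\end{equation}

The irreducible modules which occur are $\cV_1$, the massless module $M_0$, and the massive modules $M_n$, $n\geq1$. In \cite{S} they are called $M_{1,\frac14,\frac12}$, $M_{1,\frac14,0}$ and $M_{1,n+\frac14,\frac12}$. The primitive, or highest weight, vector of $M_n$ has weight $n$. Its fermionic number is $1$ if $n=0$ and $2$ otherwise.

Let $\sigma_\delta$ be the automorphism of $\cV_1$ which fixes $Q,L,J,G$, multiplies $E_1,C_1$ by $\delta$, and multiplies $D_1,B_1$ by $\delta^{-1}$. An automorphism $g$ of $X$ acts on $\cV_1$ as $\sigma_\delta$. Therefore it preserves each $\cA_n(X)$.

\subsection{Characters}
Let $M$ be one of the irreducible modules. Let $v$ be the vacuum if $M=\cV_1$, and the primitive vector otherwise. We let $\sigma_\delta$ act on $M$ so that it fixes $v$, and we put
$$ch_M=\trace_M\sigma_\delta(-y)^{J_{(0)}}q^{L_{(1)}},\qquad
\vartheta(x)=\sum_{m\in\ZZ}(-x)^mq^{\frac{m(m-1)}2}=(1-x)\Pi_x.$$

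\begin{lemma}\label{lem:char}
Let $\Theta=\vartheta(y)\vartheta(\delta y)/\Pi_1$. Then $ch_{M_n}=\delta^{-1}q^n\Theta$ for $n\geq1$, and
$$ch_{M_0}=\frac{\vartheta(y)}{\Pi_1}\sum_{m\in\ZZ}(-\delta y)^mq^{\frac{m(m-1)}2}\frac{-yq^m}{1-yq^m},\qquad
ch_{\cV_1}=\Theta-(1+\delta)ch_{M_0}.$$
\end{lemma}

\begin{proof}
For $\delta=1$ these are the formulas of Eguchi and Taormina \cite{ET}; see also \cite{KMP}. We insert $\delta$ by decomposing $M$ under spectral flow, an idea found in \cite{ET,O}.

Let $N$ be the $\mathcal N=2$ submodule generated by $v$. In all cases $Q_{(0)}v=0$. For $M_0$ and $\cV_1$ also $G_{(1)}v=0$, and for $\cV_1$ also $L_{(0)}v=G_{(0)}v=0$. By the PBW theorem, $N$ is a quotient of a bigraded space with character $r(y)\vartheta(y)/\Pi_1$, where
$$r(y)=-yq^n,\qquad \frac{-y}{1-y},\qquad \frac{1-q}{(1-y)(1-q/y)}=1+\frac y{1-y}-\frac1{1-y/q}$$
for $M_n$, $M_0$ and $\cV_1$ respectively.

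The fields $J,E_1,D_1$ generate affine $\mathfrak{sl}_2$ at level one, which is a lattice vertex algebra. Let $U$ be its lattice translation operator on $M$. The fields $E_1(z)$ and $D_1(z)$ are products of $U^{\pm1}$ with exponentials in the modes of $J$, so $\sigma_\delta U=\delta U\sigma_\delta$. Conjugation by $U$ is the spectral flow of the $\mathcal N=2$ algebra, and $U$ changes the weight and fermionic number from $(k,p)$ to $(k+p,p+2)$. Thus $\sum_mU^mN$ is a $\cV_1$-submodule, and it equals $M$. Since $\vartheta(qy)=-y^{-1}\vartheta(y)$, we see that $M$ is a quotient of a space with character
$$\frac{\vartheta(y)}{\Pi_1}\sum_{m\in\ZZ}(-\delta y)^mq^{\frac{m(m-1)}2}r(yq^m).$$
In each case this is the stated expression. At $\delta=1$ it is the character of $M$. The two spaces therefore have the same bigraded dimensions, and the quotient map is bijective.
\end{proof}

\subsection{The bundles of primitive vectors}
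The weight zero part of $\mathbf W$ is the exterior algebra of $T^*$. Hence
\begin{equation}\label{eq:decomp}
gr(\Omega^{ch}_X)=(\cV_1\otimes\cO_X)\oplus(M_0\otimes\Omega^1_X)\oplus\bigoplus_{n\geq1}M_n\otimes\cR_n,
\end{equation}
where $\cR_n$ is the bundle of primitive vectors of weight $n$. It is associated with a representation of $GL_2(\CC)$. Let $\rho_n(a,b)$ be its character, with the convention that $\Omega_X^1$ has character $a+b$.

\begin{lemma}\label{lem:rho}
Put $\delta=ab$ and $\rho=\delta+\sum_{n\geq1}\rho_nq^n$. Then
$$\Pi_\delta\,\rho=\delta-(1-a)(1-b)\sum_{d\geq1}\frac{[d]_\delta}{1-q^d}\Big((a^d+b^d)q^d-(-1)^d(1+\delta^d)q^{\frac{d(d+1)}2}\Big).$$
\end{lemma}

\begin{proof}
We may take $a,b$ generic. Taking characters in (\ref{eq:decomp}) and using Lemma \ref{lem:char} gives
$$\delta^{-1}\rho\,\Theta=(1-a)(1-b)\Big(\frac{\vartheta(ya)\vartheta(yb)}{\vartheta(a)\vartheta(b)}+ch_{M_0}\Big).$$
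Divide by $\vartheta(y)/\Pi_1=(1-y)+O((1-y)^3)$ and let $y\to1$. The pole of the first term cancels against the term $m=0$ of $ch_{M_0}$. Pairing the terms $m=\pm d$, we get
$$\frac{\delta^{-1}\rho\,\vartheta(\delta)}{(1-a)(1-b)}=1-\frac{a\vartheta'(a)}{\vartheta(a)}-\frac{b\vartheta'(b)}{\vartheta(b)}-\sum_{d\geq1}(-1)^d(\delta^d-\delta^{-d})\frac{q^{d(d+1)/2}}{1-q^d}.$$
The product formula for $\vartheta$ gives
$$-\frac{x\vartheta'(x)}{\vartheta(x)}=\frac x{1-x}+\sum_{d\geq1}(x^d-x^{-d})\frac{q^d}{1-q^d}.$$
Now substitute
\begin{gather*}
1+\frac a{1-a}+\frac b{1-b}=\frac{1-\delta}{(1-a)(1-b)},\qquad \delta^d-\delta^{-d}=(1-\delta^{-d})(1+\delta^d),\\
a^d+b^d-a^{-d}-b^{-d}=(1-\delta^{-d})(a^d+b^d),\qquad 1-\delta^{-d}=-\delta^{-1}(1-\delta)[d]_\delta,
\end{gather*}
and cancel the factor $1-\delta$.
\end{proof}

Expanding, we find $\rho_1=a^2+ab+b^2$. If $ab=1$ and $t=a+b$, then $\rho_3=3t^4-8t^2+2t+2$. Thus
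\begin{equation}\label{eq:low}
\cR_1=S^2\Omega^1_X,\qquad \cR_3\cong(S^4\Omega^1_X)^{\oplus3}\oplus S^2\Omega^1_X\oplus(\Omega^1_X)^{\oplus2},
\end{equation}
where the second isomorphism commutes with symplectic automorphisms.

For a $g$-equivariant bundle $\cF$, let $\chi(g;X,\cF)=\sum_i(-1)^i\trace_{H^i(X,\cF)}g$.

\begin{lemma}\label{lem:reduce}
For all $g\in\Aut X$ and $n\geq1$ we have $\trace_{\cA_n(X)}g=-\chi(g;X,\cR_n)$. For $n=1,3$ there is a natural isomorphism $\cA_n(X)\cong H^1(X,\cR_n)$.
\end{lemma}

\begin{proof}
The exact couple gives a spectral sequence of $\cV_1$-modules from $H^*(X,gr(\Omega^{ch}_X))$ to $\mathcal H^*$. Its first page is semisimple by (\ref{eq:decomp}). So taking primitive vectors of weight $n$ commutes with passing from one page to the next. We obtain an $\Aut X$-equivariant spectral sequence with first page $H^*(X,\cR_n)$. By (\ref{eq:H02}), its last page is $\cA_n(X)$ in degree $1$ and zero elsewhere. This proves the first claim.

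For $k\geq1$, the bundle $S^k\Omega_X^1$ has no sections \cite{Ko}, and it has no $H^2$ by Serre duality. So the second claim follows from (\ref{eq:low}).
\end{proof}

\section{The trace of an automorphism}

The fixed locus of an automorphism of infinite order can be degenerate, and then the formulas of \cite{AB,TT} do not apply. The following lemma is enough for us. Its proof uses the construction of Green forms due to Gillet and Soul\'e \cite{GS}.

\begin{lemma}\label{lem:fixed}
Let $\cF$ be a holomorphic vector bundle on $X$ with a homomorphism $\varphi:g^*\cF\to\cF$. Then
$$\sum_{j=0}^2(-1)^j\chi(g;X,\cF\otimes\Omega_X^j)=\sum_Z\nu_Z\trace\varphi|_Z .$$
\end{lemma}

\begin{proof}
The function $\trace\varphi$ is constant on $Z$, since $Z$ is a compact connected analytic set.

Let $V$ be the bundle on $X\times X$ with fibre $\mathrm{Hom}(\cF_x,\cF_{x'})$ at $(x,x')$, and let $\pi:Y\to X\times X$ be its total space. Let $A\subset Y$ be the identity section over the diagonal $\Delta$. Let $B\subset Y$ be the preimage of the graph $\Gamma$ of $g$. On $B$ we have the holomorphic function $t(w)=\trace(\varphi\circ w)$. The intersection $A\cap B$ is the fixed locus, and $t=\trace\varphi$ there.

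As in the usual proof of the Lefschetz formula, the K\"unneth formula and Serre duality show that the left side is $\int_\Gamma t(\theta)$. Here $\theta$ is any smooth $V$-valued $(2,2)$-form which is $\bar\partial$-cohomologous to the current $\mathrm{id}\cdot[\Delta]$. Suppose that $\xi=[A]-dd^cu$ is a smooth form, where $u$ is a current with compact support in $Y$. The tautological section $w$ of $\pi^*V$ is holomorphic, so we may take $\theta=\pi_*(w\xi)$. The left side is then $\int_Bt\xi$.

We construct such a $\xi$. The projective completion $\bar Y$ of $V$ is a compact K\"ahler manifold. Let $\beta$ be its blow-up along $A$, with exceptional divisor $D$. By the key formula for blow-ups, the class $\beta^*[A]$ is the push-forward from $D$ of a polynomial in $[D]$ and the Chern classes of the normal bundle of $A$. These Chern classes extend to $\bar Y$, because $\bar Y$ retracts holomorphically onto $A\cong X$. So $\beta^*[A]$ is represented by $\alpha\wedge[D]$, for a smooth closed form $\alpha$ of pure type. The current $\beta_*(\alpha\wedge[D])$ is a multiple of $[A]$ in the same class, so it equals $[A]$.

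Let $\xi_0$ be a smooth representative of $[A]$ of pure type, and let $\sigma$ be the section which defines $D$. The Poincar\'e--Lelong formula and the $dd^c$-lemma give a form
$$\gamma=\alpha\log\|\sigma\|^2+(\text{a smooth form}),\qquad dd^c\gamma=\alpha\wedge[D]-\beta^*\xi_0.$$
Let $\psi$ be a cut-off function on $Y$, equal to $1$ near $A$, and put $u=\psi\beta_*\gamma$. Then $\xi=[A]-dd^cu$ is smooth, and
$$\beta^*\xi=\alpha\wedge[D]-dd^c(\psi\gamma).$$
By Poincar\'e--Lelong, this equation remains true on a resolution of the strict transform of $B$, with $D$ replaced by its pull-back $\tilde D$. So for every function $f$ on $B$ which is holomorphic near the support of $\psi$, Stokes' theorem gives $\int_Bf\xi=\int_{\tilde D}f\alpha$. The right side depends only on the values of $f$ on the set $A\cap B$.

Choose the support of $\psi$ so small that it meets $B$ inside disjoint neighbourhoods $B_Z$ of the components $Z$. We may then replace $t$ by the constant $t(Z)$ on each $B_Z$. Finally, $\xi$ is a Thom form of $A$. Hence $\int_{B_Z}\xi$ is the local intersection number of $A$ and $B$ along $Z$. This equals the local intersection number of $\Delta$ and $\Gamma$, which is $\nu_Z$.
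\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
On tensor bundles, $\chi(g;X,-)$ defines a linear functional $\Lambda$ on the symmetric Laurent polynomials in $a,b$. It satisfies
$$\Lambda(1)=1+\delta^{-1},\quad \Lambda(abf)=\delta\Lambda(f),\quad \Lambda\big((1-a)(1-b)f\big)=\sum_Z\nu_Zf(a_Z,b_Z).$$
The first equality comes from $H^*(X,\cO_X)$, the second from the triviality of $\Omega_X^2$, and the third is Lemma \ref{lem:fixed}. By Lemma \ref{lem:reduce}, the left side of (\ref{eq:main}) is $-\Lambda(\rho-ab)=1+\delta-\Lambda(\rho)$. Applying $\Lambda$ to Lemma \ref{lem:rho} gives (\ref{eq:main}).

If $\delta=1$, the formula becomes
\begin{equation}\label{eq:symp}
\eta^3T_g=-2+\sum_{d\geq1}\frac d{1-q^d}\Big(s_d(g)q^d-2(-1)^de(g)q^{\frac{d(d+1)}2}\Big).
\end{equation}
A fixed point with $\lambda_p\neq1$ is isolated and has index $1$. On every other component $a_Z=b_Z=1$. Hence
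\begin{equation}\label{eq:sd}
s_d(g)=2e(g)-\sum_p(2-\lambda_p^d-\lambda_p^{-d}).
\end{equation}
For the identity we have $e=24$, $s_d=48$ and $T_1=\Sigma$. Subtracting $e(g)/24$ times this case from (\ref{eq:symp}) gives (\ref{eq:F}).\qed

\section{Relation to Mathieu moonshine}

\begin{lemma}\label{lem:radius}
Suppose that $T_g$ converges for $0<|q|<1$. If $\delta=1$, then $|\lambda_p|=1$ for all $p$. If $\delta\neq1$, then $\trace_{\cA_n(X)}g\in\delta^{1/2}\mathbb R$ for all $n$.
\end{lemma}

\begin{proof}
By (\ref{eq:main}), the power series $\sum_d[d]_\delta s_d(g)q^d/(1-q^d)$ converges in the unit disc. By M\"obius inversion, $[d]_\delta s_d(g)$ grows subexponentially. A finite sum $\sum_xm_xx^d$ over distinct $x$ grows subexponentially only if $m_x=0$ whenever $|x|>1$. With (\ref{eq:sd}), this settles the case $\delta=1$.

If $\delta\neq1$, write
$$(1-\delta^{-1})[d]_\delta s_d(g)=\sum_Z\nu_Z(a_Z^d+b_Z^d-a_Z^{-d}-b_Z^{-d})=\sum_xm_xx^d.$$
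The $m_x$ are integers with $m_{1/x}=-m_x$. So only terms with $|x|=1$ remain, and the sum is purely imaginary. Thus $[d]_\delta s_d(g)\in\delta^{1/2}\mathbb R$. The numbers $1+\delta$ and $[d]_\delta(1+\delta^d)$ lie on the same line, and $\Pi_\delta$ has real coefficients. Now apply (\ref{eq:main}).
\end{proof}

\subsection{Proof of Theorem \ref{thm:converse}}
(1) Let $q=e^{2\pi i\tau}$ and $\lambda_p=e^{2\pi iu_p}$. The Fourier expansion of the Weierstrass function turns (\ref{eq:F}) into
\begin{equation}\label{eq:wp}
F_g=\kappa(g)+\frac1{4\pi^2}\sum_p\wp(u_p;\tau).
\end{equation}
If $u_p$ is rational, then $\wp(u_p;\tau)$ is a modular form of weight $2$. So the conditions are sufficient.

Conversely, let $T_g=c\Sigma-F/\eta^3$. Then $|\lambda_p|=1$ for all $p$ by Lemma \ref{lem:radius}. Let $\zeta$ be a point of the unit circle which is not a root of unity, and put $\ell(\Phi)=\lim_{s\to0^+}s^2\Phi(\zeta e^{-s})$. We compute three such limits.

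First, $\ell(F)=0$. Indeed, moving $\tau$ to the standard fundamental domain shows that $|F(\tau)|$ is at most a constant times $\max|m\tau+n|^{-2}$, taken over integers $(m,n)\neq(0,0)$. For a fixed irrational real part, this is $o((\mathrm{Im}\,\tau)^{-2})$.

Second, for $|\lambda|=1$ we have
$$\ell\Big(\sum_d\frac{d\lambda^dq^d}{1-q^d}\Big)=\ell\Big(\sum_{m\geq1}\frac{\lambda q^m}{(1-\lambda q^m)^2}\Big)=\sum_{m\geq1,\ \lambda\zeta^m=1}\frac1{m^2}.$$
This follows by dominated convergence, as the $m$-th term is at most $(ms)^{-2}$ in absolute value.

Third, $\sum_d|dq^{d(d+1)/2}/(1-q^d)|\leq s^{-1}\sum_de^{-sd(d-1)/2}=O(s^{-3/2})$, so this sum does not contribute to $\ell$.

By (\ref{eq:symp}) and (\ref{eq:sd}), we get $\ell(\eta^3\Sigma)=0$, while $\ell(\eta^3T_g)>0$ if $\zeta$ is one of the $\lambda_p$. The latter contradicts $\eta^3T_g=c\eta^3\Sigma-F$. So all $\lambda_p$ are roots of unity.

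Put $c'=e(g)/24-c$. By (\ref{eq:wp}), $c'\eta^3\Sigma-\kappa(g)$ is a modular form of weight $2$. Let $\Sigma+\Sigma^-$ be the modular completion of $\Sigma$. Here $\Sigma^-$ is a nonzero multiple of the nonholomorphic Eichler integral of $\eta^3$ \cite{DMZ}. Then $\Phi=\kappa(g)+c'\eta^3\Sigma^-$ transforms with weight $2$ under a subgroup of finite index. As $\tau$ approaches a rational number or $i\infty$ vertically, $\eta^3$ decays exponentially and $\Sigma^-$ grows at most polynomially. So $\Phi$ tends to $\kappa(g)$. Apply the transformation law at a rational cusp equivalent to $i\infty$. The automorphy factor tends to zero there, so $\kappa(g)=0$. Then $c'=0$, since a mock modular form with nonzero shadow is not modular.

(2) The listed classes occur by \cite{M,S}. Conversely, suppose that $T_g=\Sigma_h$. The series $\Sigma_h+2q^{-\frac18}$ is nonzero and has integer coefficients \cite{CD}. So $\delta=1$ by Lemma \ref{lem:radius}, and then $F_g=f_h$ by (1). If $h\neq1$, then $f_h$ is a nonzero modular form of weight $2$, so it is not constant. By (\ref{eq:F}), its coefficient of $q$ is therefore $\sum_p|1-\lambda_p|^2>0$. For the classes which are not listed, this coefficient can be read from \cite[Table 1]{PZ}:
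\begin{gather*}
\begin{array}{ccccccccc}
2B&3B&4A&4C&6B&10A&11A&12A&12B\\ \hline
-16&-12&0&-8&-4&-6&0&-6&-8
\end{array}\\
\begin{array}{cccc}
14AB&15AB&21AB&23AB\\ \hline
-3&-2&-5&0
\end{array}
\end{gather*}
None of these numbers is positive.

(3) If $H$ is finite and symplectic, Mukai's embedding has the required property by \cite{S}. Conversely, suppose that the homomorphism exists. Then $H$ is symplectic by (2). By (\ref{eq:low}) and Lemma \ref{lem:reduce}, $H^{1,1}(X)$ is a summand of the $H$-module $\cA_3(X)$. A symplectic automorphism which is trivial on $H^{1,1}(X)$ is trivial on $H^2(X,\ZZ)$, so it is the identity \cite{Hu}. Hence $H\to M_{24}$ is injective.\qed

\medskip
The conditions in (1) do not force $g$ to have finite order. Let $g$ be induced by $(x,y)\mapsto(x+y,y)$ on the Kummer surface of $E\times E$, for an elliptic curve $E$. Then $e(g)=12$, and there are six points $p$, all with $\lambda_p=-1$. So $T_g=\frac14\Sigma+\frac34\Sigma_{2A}$. In the same way $T_{g^2}=\Sigma$.

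\section{Families of K3 surfaces}

Let $O^+$ be the group of isometries of the K3 lattice which preserve the orientation of positive $3$-planes. Let $SO^+$ be its subgroup of determinant one. The group $O^+$ acts on $\cM$ and on the universal family by change of marking \cite[Chapter 7]{Hu}. So it acts on the algebra $\cE$ of holomorphic endomorphisms of $\cA_1$. An automorphism of a marked surface $X$ gives an element of $O^+$ which fixes the point $X$. This element acts on the fibre $\cA_1(X)$ through the given automorphism.

The pairing $S^2\Omega^1_X\times S^2\Omega^1_X\to(\Omega_X^2)^{\otimes2}$ is symmetric. So Serre duality gives a nondegenerate alternating form on $\cA_1$, with values in a line bundle. Symplectic automorphisms preserve this form.

For a primitive isotropic vector $f$ of the K3 lattice, let $N_f$ be the group of isometries which fix $f$ and act trivially on $f^\perp/f$. These are the Eichler transvections. The group $N_f$ is isomorphic to $f^\perp/f$, the even unimodular lattice of signature $(2,18)$. It is normalized by $O^+(f^\perp/f)\subset O^+$. The groups $N_f$ generate $SO^+$ \cite[Proposition 3.4]{GHS}.

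\begin{lemma}\label{lem:lattice}
In a finite dimensional representation of $O^+$, the eigenvalues of every element of $N_f$ are roots of unity. If $O^+$ acts on a set with fewer than $120$ elements, then $SO^+$ acts trivially.
\end{lemma}

\begin{proof}
The characters of $N_f$ which occur in the representation form a finite set, stable under $O^+(f^\perp/f)$. A subgroup $H$ of finite index fixes all of them. By Borel density, $H$ acts irreducibly on $N_f\otimes\mathbb Q$. So the elements $hx-x$, with $h\in H$ and $x\in N_f$, generate a subgroup of finite index. The characters are trivial on it, so they have finite order.

Now take the permutation representation on the given set, and suppose that a nontrivial character of $N_f$ occurs. The roots of $f^\perp/f$ generate it and form one orbit \cite[Proposition 3.3]{GHS}. So we may assume that the character is nontrivial on a summand $E_8$. The stabilizer in $W(E_8)$ of a nontrivial character of $E_8$ is a proper reflection subgroup. The largest such subgroup is $W(E_7)\times W(A_1)$, which has index $120$. This gives at least $120$ characters, a contradiction. Hence every $N_f$ acts trivially.
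\end{proof}

\begin{lemma}\label{lem:twistor}
Every holomorphic homomorphism $\cA_1\to\cA_1^{\oplus r}$ has constant rank. In particular, $\cE\to\End\cA_1(X)$ is injective for every $X\in\cM$.
\end{lemma}

\begin{proof}
We first recall the twistor correspondence \cite{Hi}. Fix a hyperk\"ahler metric, and write the complexified cotangent bundle as $S_+\otimes S_-$, with $S_+$ trivial and parallel. The twistor line is $\mathbb P(S_+)$. At its point $l$ we have $\Omega^{1,0}=l\otimes S_-$ and $\Omega^{0,1}=(S_+/l)\otimes S_-$. Let $\mathcal K$ be the kernel of the Dirac operator on $S_-\otimes S^2S_-$. It does not depend on $l$, and Hodge theory identifies $H^1(X_l,S^2S_-)$ with $(S_+/l)\otimes\mathcal K$. This identification is holomorphic in $l$, because the $1$-forms in $S_+\otimes\mathcal K$ have $\bar\partial$-closed $(0,1)$-parts on the twistor space. Tensoring with $l^2$, we see that $\cA_1$ restricts to $\cO(-1)^{\oplus90}$ on each twistor line.

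So the rank of the homomorphism is constant along twistor lines. Fix $X$, and consider the analytic set where the rank is at most its value at $X$. It contains all twistor lines through $X$. Their tangent vectors fill the K\"ahler cone, which is Zariski dense in $T_X\cM\cong H^{1,1}(X)$. So this set is a neighbourhood of $X$. By semicontinuity, the rank is locally constant.
\end{proof}

\subsection{Two K3 surfaces}
Let $X_0$ be the Kummer surface of $A=E\times E$, where $E=\CC/\ZZ[e^{2\pi i/3}]$. The group $\Gamma_0=A[2]\rtimes SL_2(\ZZ[e^{2\pi i/3}])$ acts symplectically on $X_0$. It has determinant one on $H^2(A)$. It permutes the sixteen exceptional curves $C_i$ through the perfect group $2^4\rtimes SL_2(\mathbb F_4)$. So it maps to $SO^+$. The next lemma is a geometric form of the decomposition $45=3\cdot15$ in \cite{TW}.

\begin{lemma}\label{lem:kummer}
Every $\Gamma_0$-stable subspace of $\cA_1(X_0)$ has dimension $0$, $45$ or $90$.
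\end{lemma}

\begin{proof}
Let $C=\sum C_i$, and consider the exact sequence
$$H^0(X_0,S^2\Omega^1(C))\to H^0(C,S^2\Omega^1(C)|_C)\to\cA_1(X_0).$$
A section in the first space pulls back to $A\setminus A[2]$ and extends to $A$ by Hartogs' theorem. So this space has dimension at most $3$. By the conormal sequence, $S^2\Omega^1(C)|_{C_i}$ has the subbundle $T_{C_i}$, with further graded pieces of degrees $-2$ and $-6$. So the middle space is $\mathfrak{sl}_2\otimes\CC[A[2]]$.

Let $I$ be the sum of its eigenspaces for the fifteen nontrivial characters of $A[2]$. The group $SL_2(\mathbb F_4)$ permutes these characters transitively. The principal congruence subgroup of level $2$ acts irreducibly on each eigenspace $\mathfrak{sl}_2$. Hence $I$ is irreducible of dimension $45$, and it embeds in $\cA_1(X_0)$. An invariant alternating form vanishes on an irreducible module of odd dimension. So $\cA_1(X_0)/I\cong I^*$, which is also irreducible.
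\end{proof}

Our second surface $X_1$ is
$$y^2=x^3+a_4x^2+a_8x+a_6^2,$$
where the $a_j$ are very general binary forms of degree $j$. The discriminant has $24$ simple zeros, as one sees already for $a_4=0$. So $X_1$ is an elliptic K3 surface with $24$ nodal fibres. Let $f$ be the fibre class, $O$ the zero section, and $t$ the translation by the section $P=(0,a_6)$. On the smooth locus $\CC^*$ of the $i$-th nodal fibre, $t$ is multiplication by some $\lambda_i$. So its eigenvalues at the node are $\lambda_i^{\pm1}$.

\begin{lemma}\label{lem:elliptic}
If $i\neq j$ and $(m,m')\neq(0,0)$, then $\lambda_i^m\lambda_j^{m'}\neq1$. For all sufficiently divisible $m>0$, the automorphism $t^m$ acts on the lattice by an element of $N_f$. Its eigenvalues on $\cA_1(X_1)$ are $1$, with multiplicity $42$, and the $48$ distinct numbers $\lambda_i^{\pm m}$. On $\cA_n(X_1)$ it has the eigenvalue $\lambda_1^{mn}$.
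\end{lemma}

\begin{proof}
Every singular cubic of the given form can be written as
$$y^2=(x-r)^2(x+s^2),\qquad a_6=rs,\quad r=w^2-s^2,$$
with $(s,w)\in\CC^2$. In the coordinate $y/(x-r)$, the node is at $\pm w$, the origin is at $\infty$, and $P$ is at $-s$. So $\lambda^{\pm1}=(s-w)/(s+w)$, which is not constant. The values of $(a_4,a_8,a_6)$ at two given points of $\mathbb P^1$ can be prescribed freely. Hence the condition that both fibres are nodal and satisfy a given relation has codimension at least $6-3=3$. The two points vary in only two dimensions. So very general forms satisfy no such relation.

The symplectic automorphism $t$ is trivial on the transcendental lattice. It has finite order on the negative definite lattice $(f^\perp\cap\Pic X_1)/f$. So $t^m$ lies in $N_f$ for all sufficiently divisible $m$, and then $e(t^m)=24$. A fixed point of $t^m$ is a node or lies on a pointwise fixed fibre. By (\ref{eq:sd}), $s_d(t^m)=\sum_i(\lambda_i^{md}+\lambda_i^{-md})$. By (\ref{eq:symp}), the trace on $\cA_1(X_1)$ is $s_1+42$. The trace on $\cA_n(X_1)$ is $ns_n$ plus a fixed linear combination of $1,s_1,\dots,s_{n-1}$. The traces of all powers determine the eigenvalues.
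\end{proof}

Let $\iota$ be the fibrewise inversion of $X_1$, so that $\iota t\iota=t^{-1}$. Its fixed locus consists of $O$ and a curve of genus $10$. So its trace on $H^2$ is $-18$, the eigenvalue $-1$ has multiplicity $20$, and $\iota$ lies in $SO^+$.

\subsection{Proof of Theorem \ref{thm:simple}}
Choose markings of $X_0$ and $X_1$ which lie in $\cM$. By Lemma \ref{lem:twistor}, $\cE$ is a subalgebra of $\End\cA_1(X_1)$. By Lemmas \ref{lem:lattice} and \ref{lem:elliptic}, conjugation by a suitable power $t^m$ is unipotent on $\cE$. So $\cE$ commutes with the semisimple part of $t^m$. Hence it preserves the $48$ eigenlines $l_i^\pm$ with eigenvalues $\lambda_i^{\pm m}$. It acts on each of them by an algebra homomorphism $\cE\to\CC$.

Let $\cE_0$ be the intersection of the kernels of all algebra homomorphisms $\cE\to\CC$. It is stable under $O^+$. By Lemma \ref{lem:twistor}, the common kernel of the elements of $\cE_0$ is an $O^+$-stable subbundle of $\cA_1$. At $X_1$ it has rank at least $48$. By Lemma \ref{lem:kummer}, its rank is therefore $90$. So $\cE_0=0$, and $\cE\cong\CC^r$ as an algebra, with $r\leq90$.

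Suppose that $r>1$, and let $\epsilon$ be a primitive idempotent of $\cE$. By Lemma \ref{lem:lattice}, $SO^+$ fixes $\epsilon$. By Lemma \ref{lem:kummer}, $\epsilon$ has rank $45$. Its adjoint $\epsilon^*$ for the alternating form is also a primitive idempotent. A self-adjoint idempotent has even rank, so $\epsilon^*\neq\epsilon$. Hence $\epsilon^*\epsilon=0$, and the image of $\epsilon$ is isotropic.

At $X_1$, this image is stable under $t^m$ and $\iota$. Since $45>42$, it contains one of the lines $l_i^\pm$. Since $\iota$ exchanges $l_i^+$ and $l_i^-$, it contains both. But $t^m$ preserves the form and has $\lambda_i^{\pm m}$ as simple eigenvalues, so these two lines pair nontrivially. This is a contradiction, and thus $\cE=\CC$.

The last assertion of the theorem follows, because no element $h\neq1$ of the simple group $M_{24}$ acts on $K_1$ as a scalar.\qed

\subsection{Other forms of naturality}
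One could ask for a canonical action on one surface only, or for continuous dependence on a K\"ahler class. One could also look for the missing symmetries among the autoequivalences of $D^b(X)$, in the spirit of \cite{DM,Hu2}. Call a subgroup of $GL(\cA_1(X))$ a \emph{Mathieu subgroup} if it is isomorphic to $M_{24}$ and acts as on $K_1$.

\begin{prop}\label{prop:other}
\begin{enumerate}[(1)]
\item No Mathieu subgroup of $GL(\cA_1(X_1))$ is normalized by a subgroup of finite index in $\Aut X_1$.
\item One cannot attach a Mathieu subgroup to every K3 surface with a K\"ahler class, continuously and compatibly with isomorphisms.
\item For no $n\geq1$ does the representation of $\Aut X_1$ on $\cA_n(X_1)$ extend to the group of autoequivalences of $D^b(X_1)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Some power of $t$ would centralize the subgroup. The subgroup would then preserve the line $l_1^+$, but $K_1$ has no invariant line.

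(2) Consider the space of pairs consisting of a point of $\cM$ and a K\"ahler class. It is obtained from a bundle of convex cones over the period domain by removing a locally finite union of submanifolds of real codimension $3$ \cite[Chapter VIII]{BHPV}. So it is simply connected, and the subgroups form a trivial bundle of groups on it. The action of $O^+$ on this bundle gives a homomorphism $O^+\to\Aut M_{24}=M_{24}$. By Lemma \ref{lem:lattice}, applied to the $24$ letters, it is trivial on $SO^+$.

A symplectic involution lies in $SO^+$ and fixes a K\"ahler class. So it centralizes a Mathieu subgroup. By Schur's lemma, its trace on $\cA_1(X)$ is $0$ or $\pm90$. But this trace is $-6$.

(3) Suppose that an extension exists. The subgroup $\Pic X_1$ is normalized by $t$. Some power $t^m$ fixes all of its characters which occur. So every element of $(t^m-1)\Pic X_1$ acts unipotently. Modulo $f$, we have $(t^m-1)O=m(P-O)$. Also $(t^m-1)(P-O)$ is a nonzero multiple of $f$, because $(P-O)^2=-4$. Hence the eigenvalues of $\cO(f)$ and $\cO(P-O)$ are roots of unity.

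The surface $X_1$ is the fine moduli space of torsion-free sheaves of rank one and degree zero on its fibres. The universal sheaf defines an autoequivalence \cite{Br}. Tensoring with $\cO(P-O)$ induces $t^{\pm1}$ on this moduli space. So the autoequivalence conjugates $\cO(P-O)$ to $t^{\pm1}$ followed by tensoring with a line bundle. Restricting the universal sheaf to $O$, where we may take it to be trivial, shows that this line bundle comes from the base. It is thus a power of $\cO(f)$, and it commutes with $t$. So all eigenvalues of $t$ are roots of unity. This contradicts Lemma \ref{lem:elliptic}.
\end{proof}

\begin{thebibliography}{BHPV}

\bibitem[AB]{AB} M. F. Atiyah and R. Bott, \emph{A Lefschetz fixed point formula for elliptic complexes II}, Ann. of Math. 88 (1968).

\bibitem[BHPV]{BHPV} W. Barth, K. Hulek, C. Peters and A. Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

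\bibitem[Br]{Br} T. Bridgeland, \emph{Fourier--Mukai transforms for elliptic surfaces}, J. reine angew. Math. 498 (1998).

\bibitem[C]{C} M. C. N. Cheng, \emph{K3 surfaces, $N=4$ dyons, and the Mathieu group $M_{24}$}, arXiv:1005.5415.

\bibitem[CD]{CD} M. C. N. Cheng and J. F. R. Duncan, \emph{On Rademacher sums, the largest Mathieu group, and the holographic modularity of moonshine}, Commun. Number Theory Phys. 6 (2012).

\bibitem[CH]{CH} T. Creutzig and G. H\"ohn, \emph{Mathieu moonshine and the geometry of K3 surfaces}, arXiv:1309.2671.

\bibitem[DMZ]{DMZ} A. Dabholkar, S. Murthy and D. Zagier, \emph{Quantum black holes, wall crossing, and mock modular forms}, arXiv:1208.4074.

\bibitem[DM]{DM} J. F. R. Duncan and S. Mack-Crane, \emph{Derived equivalences of K3 surfaces and twined elliptic genera}, arXiv:1506.06198.

\bibitem[EH]{EH} T. Eguchi and K. Hikami, \emph{Note on twisted elliptic genus of K3 surface}, arXiv:1008.4924.

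\bibitem[EOT]{EOT} T. Eguchi, H. Ooguri and Y. Tachikawa, \emph{Notes on the K3 surface and the Mathieu group $M_{24}$}, Exp. Math. 20 (2011).

\bibitem[ET]{ET} T. Eguchi and A. Taormina, \emph{Character formulas for the $N=4$ superconformal algebra}, Phys. Lett. B 200 (1988); \emph{On the unitary representations of $N=2$ and $N=4$ superconformal algebras}, Phys. Lett. B 210 (1988).

\bibitem[GHV]{GHV} M. R. Gaberdiel, S. Hohenegger and R. Volpato, \emph{Mathieu twining characters for K3}, arXiv:1006.0221; \emph{Mathieu moonshine in the elliptic genus of K3}, JHEP 10 (2010).

\bibitem[GKP]{GKP} M. R. Gaberdiel, C. A. Keller and H. Paul, \emph{Mathieu moonshine and symmetry surfing}, arXiv:1609.09302.

\bibitem[G]{G} T. Gannon, \emph{Much ado about Mathieu}, Adv. Math. 301 (2016).

\bibitem[GS]{GS} H. Gillet and C. Soul\'e, \emph{Arithmetic intersection theory}, Publ. Math. IH\'ES 72 (1990).

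\bibitem[GHS]{GHS} V. Gritsenko, K. Hulek and G. K. Sankaran, \emph{Abelianisation of orthogonal groups and the fundamental group of modular varieties}, J. Algebra 322 (2009), arXiv:0810.1614.

\bibitem[Hi]{Hi} N. J. Hitchin, \emph{Linear field equations on self-dual spaces}, Proc. Roy. Soc. London A 370 (1980).

\bibitem[Hu1]{Hu} D. Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem[Hu2]{Hu2} D. Huybrechts, \emph{On derived categories of K3 surfaces, symplectic automorphisms and the Conway group}, arXiv:1309.6528.

\bibitem[KMP]{KMP} V. G. Kac, P. M\"oseneder Frajria and P. Papi, \emph{Unitarity of minimal $W$-algebras and their representations I}, Comm. Math. Phys. 401 (2023).

\bibitem[Ko]{Ko} S. Kobayashi, \emph{The first Chern class and holomorphic symmetric tensor fields}, J. Math. Soc. Japan 32 (1980).

\bibitem[MSV]{MSV} F. Malikov, V. Schechtman and A. Vaintrob, \emph{Chiral de Rham complex}, Comm. Math. Phys. 204 (1999).

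\bibitem[M]{M} S. Mukai, \emph{Finite groups of automorphisms of K3 surfaces and the Mathieu group}, Invent. Math. 94 (1988).

\bibitem[O]{O} S. Odake, \emph{Extension of $N=2$ superconformal algebra and Calabi--Yau compactification}, Mod. Phys. Lett. A 4 (1989).

\bibitem[PZ]{PZ} T. Pavlovic and S. Zwegers, \emph{A construction of the Mathieu--McKay--Thompson series of Mathieu moonshine using Zwegers' $\mu$-function}, arXiv:2612.04047.

\bibitem[S]{S} B. Song, \emph{Chiral Hodge cohomology and Mathieu moonshine}, arXiv:1705.04060.

\bibitem[TW]{TW} A. Taormina and K. Wendland, \emph{A twist in the $M_{24}$ moonshine story}, arXiv:1303.3221.

\bibitem[TT]{TT} D. Toledo and Y. L. L. Tong, \emph{The holomorphic Lefschetz formula}, Bull. Amer. Math. Soc. 81 (1975).

\bibitem[W]{W} K. Wendland, \emph{Hodge-elliptic genera and how they govern K3 theories}, arXiv:1705.09904.

\end{thebibliography}

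\end{document}
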